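\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rc}{\overset{\circ}{R}}

\begin{document}
\title[Codimension One Shrinking Ricci Solitons]
{A short proof of the rigidity of codimension one shrinking gradient Ricci solitons in $\mathbb R^{n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the rigidity theorem of Guan, Lu and Xu and remove its curvature assumption: a complete nonflat shrinking gradient Ricci soliton isometrically immersed in $\mathbb R^{n+1}$ with codimension one is a round sphere or a round cylinder.
\end{abstract}
\maketitle

\section{Introduction}

A shrinking gradient Ricci soliton (shrinking GRS) consists of a complete connected Riemannian manifold $(M^n,g)$, $n\geq 2$, and a smooth function $f$ satisfying
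\begin{equation}\label{soliton}
\Ric+\operatorname{Hess}f=\frac12 g.
\end{equation}
The model examples are flat $\mathbb R^n$ and the generalized cylinders $S^k\times\mathbb R^{n-k}$, $2\leq k\leq n$, in which the sphere has radius $\sqrt{2(k-1)}$.

In dimension three, every noncompact shrinking GRS is one of these models or a quotient of one, by the work of Perelman \cite{Perelman03}, Ni and Wallach \cite{NW08}, and Cao, Chen and Zhu \cite{CCZ08}. In higher dimensions there are other examples. All the models are Euclidean hypersurfaces, and Guan, Lu and Xu proved the following converse. (The flat case is tacitly excluded in their statement.)

\begin{theorem}[{\cite[Theorem 1.2]{GLX15}}]\label{GLXThm}
Let $(M^n,g,f)$ be a nonflat shrinking GRS isometrically embedded in $\mathbb R^{n+1}$. If $\Ric>0$, then $M$ is compact. If $\Ric\geq0$, then $(M,g)$ is isometric to $S^k\times\mathbb R^{n-k}$ for some $2\leq k\leq n$.
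\end{theorem}

The proofs known to us have three steps. First, a Euclidean factor is split off by a strong maximum principle \cite{GLX15, PW10}. Second, the remaining factor is shown to be compact. In \cite{GLX15} this is done with an interior estimate for the mean curvature and an eigenvalue estimate. Munteanu and Wang \cite{MW17} then proved compactness for every shrinking GRS with nonnegative sectional and positive Ricci curvature, and Shi and Xu \cite{SX26} recently found a short proof of that result using Busemann functions. Third, the compact factor is identified as a sphere by the convergence theorems for the Ricci flow of Hamilton \cite{Hamilton82, Hamilton86} and B\"ohm and Wilking \cite{BW08}.

\medskip

In this paper one integration by parts gives the splitting and the principal curvatures at the same time. None of the splitting, compactness or convergence theorems above is used. Convexity plays no role either, so we obtain a stronger statement, which to our knowledge is new.

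\begin{theorem}\label{MainThm}
Let $(M^n,g,f)$ be a shrinking GRS and let $X:M\to\mathbb R^{n+1}$ be an isometric immersion. Then either $(M,g)$ is isometric to $\mathbb R^n$ or, up to a rigid motion, $X$ is an embedding onto
\[
S^k\big(\sqrt{2(k-1)}\big)\times\mathbb R^{n-k}\subset\mathbb R^{k+1}\times\mathbb R^{n-k}
\]
for some $2\leq k\leq n$.
\end{theorem}

Theorem \ref{GLXThm} follows at once, since $\Ric>0$ forces $k=n$.

The proof has two ingredients. One is the weighted integration of the equation for $\Ric/R$, where $R$ is the scalar curvature. This method is due to Ni and Wallach \cite{NW08}, who built on Hamilton's computation for $|\Ric|^2/R^2$ \cite{Hamilton82} and on an argument of Huisken \cite{Huisken90}. It requires a sign for a curvature term, which has been obtained in dimension three and under conditions on the Weyl tensor \cite{NW08, Catino13}. The other ingredient is our observation that on a Euclidean hypersurface with $R>0$ this sign is automatic. By the Gauss equation, it is a case of the reverse Cauchy--Schwarz inequality of Acz\'el \cite{Aczel56} and G{\aa}rding \cite{Garding59}. (That inequality also appears in \cite{GLX15}, where it is applied to derivatives of the second fundamental form.) The two ingredients are combined in section \ref{ParallelSec}, and Theorem \ref{MainThm} is deduced in section \ref{CylinderSec}.

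\section{Preliminaries of Shrinking Gradient Ricci Solitons}

Everything in this section is known. Write $\Delta_f=\Delta-\nabla_{\nabla f}$ and $dm=e^{-f}d\mu$, where $d\mu$ is the Riemannian measure. After a constant is added to $f$, a shrinking GRS satisfies the standard identities (see \cite{Hamilton95} and \cite[Section 2]{PW10})
\begin{gather}
\nabla R=2\Ric(\nabla f),\qquad R+|\nabla f|^2=f,\label{FirstOrder}\\
\Delta_f\Ric=\Ric-2\Rc(\Ric),\qquad \Delta_fR=R-2|\Ric|^2.\label{SecondOrder}
\end{gather}
Here $\Rc(\Ric)_{ij}=\sum_{k,l}R_{ikjl}R_{kl}$ in an orthonormal frame, with the convention that $R_{ijij}$ is a sectional curvature.

We quote two general facts. Chen \cite{Chen09} proved that $R\geq0$ on every shrinking GRS; under the hypotheses of Theorem \ref{GLXThm} this is trivial. Next, let $r$ be the distance from a fixed point and $B_s=\{r<s\}$. Cao and Zhou \cite[Theorems 1.1 and 1.2]{CZ10} proved that if $M$ is noncompact, there is a constant $C$ such that
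\[
\tfrac14(r-C)^2\leq f\leq\tfrac14(r+C)^2,\qquad \operatorname{Vol}(B_s)\leq Cs^n
\]
for large $r$ and $s$. In particular $\int_Mf\,dm<\infty$.

For $s\geq1$ we use the compactly supported Lipschitz function
\[
\eta=\min\{1,(2-r/s)_+\}.
\]
It equals $1$ on $B_s$ and satisfies $|\nabla\eta|\leq1/s$.

\begin{lemma}[Munteanu--Sesum \cite{MS13}]\label{L2Lem}
On a shrinking GRS, $\int_M|\Ric|^2dm<\infty$.
\end{lemma}

\begin{proof}
By \eqref{SecondOrder}, integration by parts and \eqref{FirstOrder},
\[
\begin{split}
2\int_M\eta^2|\Ric|^2dm&=\int_M\big(\eta^2R+4\eta\Ric(\nabla f,\nabla\eta)\big)dm\\
&\leq\int_M\eta^2|\Ric|^2dm+\int_M\big(R+4|\nabla f|^2\big)dm.
\end{split}
\]
The last integral is at most $4\int_Mf\,dm$. Let $s\to\infty$.
\end{proof}

We also need the two-dimensional case, which goes back to Hamilton \cite{Hamilton88}. To keep the paper self-contained we include a proof, adapted from Chen, Lu and Tian \cite{CLT06}.

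\begin{proposition}\label{SurfaceProp}
A two-dimensional shrinking GRS $(N,g,f)$ with Gauss curvature $K>0$ is compact, and $K$ is constant.
\end{proposition}

\begin{proof}
By \eqref{FirstOrder}, $\nabla K=K\nabla f$ and $f>0$. So $K=ce^f\geq c$ for a constant $c>0$, and $N$ is compact by the Bonnet--Myers theorem.

Suppose that $f$ is not constant, and let $p$ be a minimum point of $f$. If $\gamma$ is a unit speed geodesic starting at $p$, then by \eqref{soliton} the function $y=f\circ\gamma$ solves
\[
y''=\tfrac12-ce^y,\qquad y(0)=f(p),\quad y'(0)=0.
\]
Hence $y$ does not depend on $\gamma$, and $f=y(d(p,\cdot))$. Moreover $y''(0)>0$, for otherwise $y''(0)=0$ and $y$ is constant. Write $K(t)=ce^{y(t)}$. Differentiating the equation shows that $j=y'/y''(0)$ solves the Jacobi equation
\[
j''+Kj=0,\qquad j(0)=0,\quad j'(0)=1.
\]
Since $K\geq c$, the function $j$ has a first positive zero $L$. No $\gamma$ minimizes beyond $L$, so $d(p,\cdot)\leq L$. As $y$ is strictly increasing on $[0,L]$, the equality $y(t)=y(d(p,\gamma(t)))$ shows that every $\gamma$ minimizes up to $L$. Thus, off a null set, $g=dt^2+j(t)^2d\theta^2$ in polar coordinates with $0<t<L$.

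On $(0,L)$ we have $\big((j')^2+Kj^2\big)'=K'j^2>0$. Therefore $j'(L)^2>1$, and so $j'(L)<-1$. This gives
\[
\int_NK\,d\mu=2\pi\int_0^LKj\,dt=2\pi\big(1-j'(L)\big)>4\pi,
\]
which contradicts the Gauss--Bonnet theorem.
\end{proof}

\section{The Ricci Tensor of a Codimension One Soliton}\label{ParallelSec}

Let $X:(M^n,g)\to\mathbb R^{n+1}$ be an isometric immersion. Choose a local unit normal $\nu$ and define the second fundamental form $h$ by $X_{ij}=-h_{ij}\nu$. Let $\lambda_1,\dots,\lambda_n$ be the principal curvatures and $H=\sum_i\lambda_i$. Nothing below depends on the sign of $\nu$. In an orthonormal basis diagonalizing $h$, the Gauss equation $R_{ijkl}=h_{ik}h_{jl}-h_{il}h_{jk}$ shows that $\Ric$ is diagonal, with eigenvalues $\rho_i$, and that
\begin{equation}\label{Gauss}
\rho_i=\lambda_i(H-\lambda_i),\qquad R=H^2-|h|^2,\qquad
\langle\Rc(\Ric),\Ric\rangle=\sum_{i\neq j}\lambda_i\lambda_j\rho_i\rho_j.
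\end{equation}
Sums over $i\neq j$ run over ordered pairs. Where $R>0$, we have $H\neq0$, and we set
\[
u=\frac{|\Ric|^2}{R}>0,\qquad Q=\frac{|\Ric|^4}{R}-\langle\Rc(\Ric),\Ric\rangle.
\]
The goal of this section is the following result.

\begin{theorem}\label{ParallelThm}
Let $(M^n,g,f)$ be a shrinking GRS with $R>0$, isometrically immersed in $\mathbb R^{n+1}$. Then the tensor $\Ric/R$ is parallel, and at each point $\rho_i=u$ whenever $\lambda_i\neq0$.
\end{theorem}

The key is a pointwise inequality, which does not involve the soliton equation.

\begin{lemma}\label{KeyLem}
At any point of a hypersurface in $\mathbb R^{n+1}$ where $R>0$,
\begin{equation}\label{KeyIne}
Q\geq\frac{R}{H^2}\sum_i\lambda_i^2(\rho_i-u)^2.
\end{equation}
\end{lemma}

\begin{proof}
Put $t_i=\lambda_i(\rho_i-u)$. By \eqref{Gauss} we have $\sum_{i\neq j}\lambda_i\lambda_j=R$ and $\sum_{i\neq j}\lambda_i\lambda_j\rho_i=\sum_i\rho_i^2=uR$. Hence
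\[
\sum_{i\neq j}t_it_j=\langle\Rc(\Ric),\Ric\rangle-2u^2R+u^2R=-Q.
\]
Also $\sum_i(H-\lambda_i)t_i=\sum_i\rho_i(\rho_i-u)=0$. So the Cauchy--Schwarz inequality gives
\[
H^2\Big(\sum_it_i\Big)^2=\Big(\sum_i\lambda_it_i\Big)^2\leq|h|^2\sum_it_i^2.
\]
Therefore
\[
Q=\sum_it_i^2-\Big(\sum_it_i\Big)^2\geq\Big(1-\frac{|h|^2}{H^2}\Big)\sum_it_i^2=\frac{R}{H^2}\sum_it_i^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ParallelThm}]
Let $T=\Ric/R$, so that $R^2\nabla_pT=R\nabla_p\Ric-(\nabla_pR)\Ric$. By \eqref{SecondOrder},
\[
\begin{split}
e^f\sum_p\nabla_p\big(e^{-f}R^2\nabla_pT\big)&=R\,\Delta_f\Ric-(\Delta_fR)\Ric\\
&=2|\Ric|^2\Ric-2R\,\Rc(\Ric).
\end{split}
\]
The inner product of the right side with $T$ is $2Q$. We pair the equation with $\eta^2T$ and integrate by parts against $dm$:
\[
\begin{split}
\int_M\eta^2\big(R^2|\nabla T|^2+2Q\big)dm
&=-2\int_M\eta R^2\langle\nabla_{\nabla\eta}T,T\rangle\,dm\\
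&\leq\frac12\int_M\eta^2R^2|\nabla T|^2dm+2\int_M|\nabla\eta|^2|\Ric|^2dm.
\end{split}
\]
Since $Q\geq0$ by Lemma \ref{KeyLem}, it follows that
\[
\int_{B_s}\Big(\frac12R^2|\nabla T|^2+2Q\Big)dm\leq\frac{2}{s^2}\int_M|\Ric|^2dm.
\]
By Lemma \ref{L2Lem} the right side tends to $0$ as $s\to\infty$. Hence $\nabla T=0$ and $Q=0$ everywhere, and \eqref{KeyIne} gives $\lambda_i(\rho_i-u)=0$ for all $i$.
\end{proof}

\section{The Structure of the Hypersurface}\label{CylinderSec}

We now prove Theorem \ref{MainThm}. Since $R\geq0$ and $\Delta_fR\leq R$, the strong maximum principle shows that either $R\equiv0$ or $R>0$ everywhere.

Suppose that $R\equiv0$. Then $\Ric=0$ by \eqref{SecondOrder}. By \eqref{Gauss} every nonzero $\lambda_i$ equals $H$, so there is at most one, and $g$ is flat. On the universal cover $\mathbb R^n$, the lift of $f$ has Hessian $\frac12g$, so it has exactly one critical point. Every deck transformation fixes this point and is therefore trivial. Thus $(M,g)$ is isometric to $\mathbb R^n$.

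\smallskip
From now on $R>0$. By \eqref{Gauss} and Theorem \ref{ParallelThm}, $\rho_i=0$ if and only if $\lambda_i=0$. So $\ker h=\ker(\Ric/R)$, and this is a parallel distribution. Let $n-k$ be its dimension. Since $R=\sum_{i\neq j}\lambda_i\lambda_j>0$, we have $k\geq2$.

We split off $\ker h$ in the usual way. If $V$ is a parallel field in $\ker h$ along a curve $\gamma$, then
\[
\frac{d}{dt}\,dX(V)=-h(\gamma',V)\nu=0.
\]
Hence $E=dX(\ker h)$ is a fixed $(n-k)$-dimensional subspace of $\mathbb R^{n+1}$. Each $a\in E$ is everywhere tangent to $M$, so it defines a vector field of constant length on $M$. This field is complete, and its time one flow $\Phi_a$ satisfies $X\circ\Phi_a=X+a$. Let $\pi$ be the orthogonal projection onto $E$. Then $\pi\circ X$ is a submersion onto $E$, and we set $N^k=(\pi\circ X)^{-1}(0)$. The map
\[
N\times E\to M,\qquad (z,a)\mapsto\Phi_a(z),
\]
is a diffeomorphism, with inverse $x\mapsto\big(\Phi_{-\pi X(x)}(x),\pi X(x)\big)$. Under this identification
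\begin{equation}\label{Product}
X(z,a)=X(z)+a,\qquad X(z)\in E^\perp\cong\mathbb R^{k+1}.
\end{equation}
So $M=N\times E$ is a Riemannian product. In particular $N$ is complete and connected, and it is a shrinking GRS with potential $f|_N$. Its principal curvatures in $E^\perp$ are the nonzero ones of $M$, say $\lambda_1,\dots,\lambda_k$. By Theorem \ref{ParallelThm},
\begin{equation}\label{Quadratic}
\lambda_i(H-\lambda_i)=u>0,\qquad 1\leq i\leq k.
\end{equation}

We claim that $N$ is totally umbilical. There are two cases.

\smallskip
\noindent\emph{Case (I): $k\geq3$.} Since $\lambda_iH=u+\lambda_i^2>0$, the numbers $\lambda_1,\dots,\lambda_k$ all have the same sign. Subtracting two of the equations \eqref{Quadratic} gives
\[
(\lambda_i-\lambda_j)\sum_{l\neq i,j}\lambda_l=0,\qquad 1\leq i<j\leq k.
\]
The sum is nonzero because $k\geq3$, so $\lambda_i=\lambda_j$.

\smallskip
\noindent\emph{Case (II): $k=2$.} The Gauss curvature of $N$ is $\lambda_1\lambda_2=u>0$. By Proposition \ref{SurfaceProp}, $N$ is compact and has constant curvature. The claim is then Liebmann's classical theorem: a compact connected surface in $\mathbb R^3$ with constant Gauss curvature is totally umbilical. (See \cite[Section 5-2]{doCarmo76}; the proof there applies unchanged to immersions.)

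\smallskip
A connected totally umbilical hypersurface of dimension $k\geq2$ with nonzero principal curvatures lies in a round sphere $S^k(b)$. The map $X|_N:N\to S^k(b)$ is a local isometry and $N$ is complete, so it is a covering map. As $S^k(b)$ is simply connected, it is a diffeomorphism. Finally, integrating the trace of the soliton equation over $N$ gives $k(k-1)/b^2=k/2$, that is, $b=\sqrt{2(k-1)}$. Together with \eqref{Product}, this proves Theorem \ref{MainThm}. \qed

\end{document}
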